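\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\title{Ranks of Primitive Elliptic Curves over Global Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elliptic curve over a global field is primitive if it is not a base change from a proper subfield. Park, Poonen, Voight and Wood restrict their heuristic for the boundedness of ranks to such curves, and leave open whether their ranks are bounded over every global field. We prove that they are unbounded over every global function field, in every characteristic. The largest rank of a primitive curve with discriminant of degree at most $H$ has order $H/\log H$, the same as for arbitrary non-constant curves. We also construct number fields of degree $2^n$ that carry infinitely many primitive curves of rank at least $2^{n-1}$.
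\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In 1967, Tate and Shafarevich \cite{TS67} showed that elliptic curves over $\F_p(t)$ can have arbitrarily large rank, and Ulmer \cite{Ulmer02} later found non-isotrivial examples. These results have often been taken as evidence that ranks are also unbounded over $\Q$. The heuristic of Park, Poonen, Voight and Wood \cite{PPVW19} points the other way. It predicts that only finitely many elliptic curves over $\Q$ have rank greater than $21$, and taken literally it makes the same prediction over every global field. Its authors explain the conflict by observing that the known families of unbounded rank consist of base changes from proper subfields. They therefore restrict their model to the remaining curves \cite[Section 12]{PPVW19}.

Let $K$ be a global field. We call an elliptic curve over $K$ \emph{primitive} if it is not a base change from a proper subfield of $K$. Following \cite{PPVW19,Poonen18}, put
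$$B_K^\circ = \limsup_{E \text{ primitive}} \rk E(K),$$
where $E$ runs over isomorphism classes. The explanation above suggests that $B_K^\circ$ might be finite for every global field $K$, and this possibility is raised explicitly in \cite[Section 4.1]{Poonen18}. We show that it fails:
$$B_K^\circ = \infty \quad \text{for every global function field } K.$$
More precisely, let $h(E)$ be the degree of the minimal discriminant of $E$. Theorem \ref{thm:main} produces, for all $n \ge 2$ and $H \ge Cn\log n$, at least $\exp(cH/(n \log n))$ primitive curves with $h(E) \le H$ and $\rk E(K) \ge n$. Here $c$ and $C$ are positive constants that depend only on $K$. The curves are non-isotrivial, and they do not descend to a subfield after an isogeny either, apart from the trivial descent provided by Frobenius. It follows that Brumer's upper bound for the rank \cite{Brumer92} is attained by primitive curves up to a constant factor, see Corollary \ref{cor:order}.

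The curves are constructed in Section \ref{sec:families}. In odd characteristic they come from the quartics $w^2 = G(z)G^{(r)}(z)$, where $r$ is a power of the characteristic, $G$ is a quadratic polynomial over $K$, and $G^{(r)}$ is obtained by raising the coefficients of $G$ to the $r$-th power. For $c \in \F_r$ the right hand side takes the value $G(c)^{r+1}$, which is a square. Identities of this kind underlie Ulmer's points on the Legendre curve \cite{Ulmer14} and the exceptional solutions of B\"uchi's problem in positive characteristic \cite{PPV10}. The closest earlier work is that of Pries and Ulmer \cite[Section 7]{PU16}, whose non-isotrivial curve with explicit points is our curve in the case where the discriminant of $G$ is a constant square. That curve is a base change along an Artin-Schreier extension. Allowing the discriminant to be non-constant gives a second free parameter in $K$. In Section \ref{sec:function_fields} we use the two parameters to prescribe the poles of a modular invariant, and these poles rule out descent to any subfield.

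Section \ref{sec:number_fields} treats number fields. It is shown in \cite[Theorem 12.4.2]{PPVW19} that there are number fields with infinitely many curves of rank at least $[K:\Q]$, and those curves are again base changes. For primitive curves, \cite[Remark 12.3.1]{PPVW19} obtains $B_K^\circ \ge 68$ for a suitable $K$ by specializing a curve of Shioda over $\C(t)$. That method is limited by the largest known rank over $\C(t)$, which has recently risen to $76$ \cite{Rank76}. We prove in Theorem \ref{thm:number_fields} that $B_K^\circ \ge [K:\Q]/2$ for some field $K$ of each degree $2^n$. We do not decide whether $B_K^\circ$ is finite for any single number field.

\section{Twists, descent and subfields}\label{sec:preliminaries}

Until Section \ref{sec:number_fields}, $K$ is a global function field of characteristic $p$ and genus $g$, with field of constants $\F_q$. Degrees of places are taken over $\F_q$, and $v_P$ is the normalized valuation at a place $P$. Implied constants depend only on $K$.

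The Frobenius twist $E^{(p)}$ of a curve $E$ over $K$ is isogenous to $E$ and is a base change from $K^p$. So the following is the strongest form of primitivity under isogeny that one can ask for.

\begin{definition}
An elliptic curve $E$ over $K$ is \emph{strongly primitive} if it is primitive and if, whenever a curve that is $K$-isogenous to $E$ is a base change from a subfield $K_0$, the extension $K/K_0$ is purely inseparable.
\end{definition}

We use two standard facts without further comment. Over any field, two elliptic curves with the same invariant $j \ne 0, 1728$ differ by a twist by a unique character of order at most two. Over a non-archimedean local field, a curve with non-integral $j$-invariant is such a twist of a Tate curve, and it has additive reduction exactly when the character is ramified \cite[Chapter V]{Silverman94}. We also need the following theorem.

\begin{theorem}[Igusa, \cite{Igusa59}]\label{thm:igusa}
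Let $j$ be transcendental over $\F_p$, let $\mathcal{E}$ be an elliptic curve over $\overline{\F}_p(j)$ with invariant $j$, and let $N$ be prime to $p$. The image of the absolute Galois group of $\overline{\F}_p(j)$ in $\operatorname{Aut}(\mathcal{E}[N])/\{\pm 1\}$ is $\SL_2(\Z/N\Z)/\{\pm1\}$.
\end{theorem}

Our lower bounds for ranks come from the classical descent by a $2$-isogeny, in a form that is valid in every characteristic. For $r = q^k$ we write $K_r = K\F_r$.

\begin{lemma}\label{lem:descent}
Let $E$ be an elliptic curve over $K$ in Weierstrass form, with a point $T \in E(K)$ of order two such that $x(T) = 0$. Let $S \subset \F_r$ be stable under $\Gal(K_r/K)$. Suppose that we are given points $R_c \in E(K_r) \setminus \{O, T\}$ for $c \in S$, such that
\begin{enumerate}[(1)]
\item $\sigma(R_c) = R_{\sigma(c)}$ for all $\sigma \in \Gal(K_r/K)$;
\item $x(R_c) \in \gamma\, g_c K_r^{\times 2}$, where $\gamma$ does not depend on $c$ and the $g_c$ are linearly independent in $K_r^\times/K_r^{\times 2}$.
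\end{enumerate}
Then $\rk E(K) \ge |S|/k - 3$.
\end{lemma}

\begin{proof}
We have $\dv(x) = 2(T) - 2(O)$. Evaluate $x$ on $K_r$-rational divisors of degree zero whose support avoids $O$ and $T$. By Weil reciprocity, the value on $\dv(f)$ is $(f(T)/f(O))^2$. We thus get a homomorphism $\alpha : E(K_r) \to K_r^\times/K_r^{\times 2}$ with $\alpha(R)/\alpha(R') = x(R)/x(R')$ for $R, R' \ne O, T$. In particular $\alpha(R_c) = \gamma' g_c$ for a fixed class $\gamma'$.

The set $S$ has at least $|S|/k$ Galois orbits. For each orbit $o$, the point $\sum_{c \in o} R_c$ lies in $E(K)$, and its image under $\alpha$ is $\prod_{c \in o} g_c$ up to a power of $\gamma'$. These products are linearly independent. Hence
$$|S|/k - 1 \le \dim_{\F_2} \alpha(E(K)) \le \dim_{\F_2} E(K)/2E(K) \le \rk E(K) + 2. \qedhere$$
\end{proof}

Next we choose the two places on which the construction is based.

\begin{lemma}\label{lem:places}
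There are distinct odd primes $\pi, \kappa \ne p$ with $\kappa > 2g+2$, places $P$ and $Q$ of $K$ of degrees $\pi$ and $\kappa$, and an element $b \in K^\times$, such that
$$\dv(b) = \kappa P - \pi Q,$$
and such that no non-trivial automorphism of the field $K$ fixes $Q$.
\end{lemma}

\begin{proof}
Let $D$ be a divisor of degree one, which exists by F. K. Schmidt's theorem, and let $h_K$ be the class number of $K$. By the Riemann hypothesis for the $L$-functions of the characters of $\operatorname{Pic}(K)/\Z D$, the number of places linearly equivalent to $nD$ is $q^n/(h_K n) + O(q^{n/2})$, see \cite[Chapter 9]{Rosen02}.

The group $\operatorname{Aut}(K)$ is finite. Suppose that a place of degree $n$ is fixed by an automorphism $\sigma$ of prime order. Then either it is one of the finitely many places ramified over $K^\sigma$, or it is the only place above a place of $K^\sigma$ whose residue field has at most $q^{n/2}$ elements. So only $O(q^{n/2})$ places of degree $n$ have a non-trivial stabilizer. For any two distinct large primes $\pi$ and $\kappa$ we can therefore choose places $P \sim \pi D$ and $Q \sim \kappa D$ such that $Q$ has trivial stabilizer. The divisor $\kappa P - \pi Q$ is then principal.
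\end{proof}

We fix $\pi, \kappa, P, Q$ and $b$ from now on.

\begin{lemma}\label{lem:maximal}
Let $u \in K$ have polar divisor $n_P P + n_Q Q$, where $n_P, n_Q \ge 1$ and $\gcd(n_P, \kappa n_Q) = 1$. Then $K/\F_q(u)$ is separable, and there is no field strictly between $\F_q(u)$ and $K$.
\end{lemma}

\begin{proof}
Since $n_P$ and $n_Q$ are coprime, $u \notin K^p$, which gives separability. Let $\F_q(u) \subset F \subset K$ and $d = [K:F]$. The poles of $u$ in $F$ are the places below $P$ and $Q$, and no other place of $K$ lies above them.

Suppose that $P$ and $Q$ lie above the same place $w$ of $F$. The degree of $w$ divides $\pi$ and $\kappa$, and the order of the pole of $u$ at $w$ divides $n_P$ and $n_Q$. So $u$ has degree one as a function in $F$, and $F = \F_q(u)$.

Otherwise $d = e_P f_P = e_Q f_Q$, where $e$ and $f$ denote ramification indices and residue degrees over $F$. Here $e_P \mid n_P$ and $f_P \mid \pi$, so $\kappa \nmid d$. Since $f_Q \mid \kappa$, we get $f_Q = 1$ and $e_Q = d$. The Riemann-Hurwitz formula gives $2g - 2 \ge -2d + \kappa(d-1)$, that is, $(\kappa - 2)(d-1) \le 2g$. As $\kappa > 2g+2$, we have $d = 1$.
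\end{proof}

\section{Two families of large rank}\label{sec:families}

The curves depend on a power $r$ of $q$ and an element $a \in K$. To describe the allowed values, we define a modulus $M$ prime to $p$, a set $\mathcal{I}$ of positive integers, and divisors $D_i$ for $i \in \mathcal{I}$. If $p$ is odd, put
$$M = 4\pi, \qquad \mathcal{I} = \left\{ \tfrac{1}{2}(p^e - \kappa) : p^e \ge 2\kappa \right\}, \qquad D_i = iP.$$
If $p = 2$, let $M_e = (\pi + \kappa(\pi-1))(1 + 2\pi\kappa)^e$ and put
$$M = M_1, \qquad \mathcal{I} = \left\{ \tfrac{1}{\pi}\left(M_e - \kappa(\pi-1)\right) : e \ge 0 \right\}, \qquad D_i = iP + (\pi-1)Q.$$
In the second case every $i \in \mathcal{I}$ is congruent to $1$ modulo $2\kappa$. In both cases $\mathcal{I}$ is infinite, and the ratio of consecutive elements is bounded.

\begin{definition}\label{defn:curves}
A pair $(r, a)$ is \emph{admissible} if $r = q^k > 1$ is congruent to $1$ modulo $M$ and $a \in K$ has polar divisor $D_i$ for some $i \in \mathcal{I}$. For such a pair, let $\delta = a^r - a$, and define a curve $E = E_{r,a}$ over $K$ and an element $u \in K$ as follows.
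\begin{enumerate}[(1)]
\item If $p$ is odd, let $m = (r-1)/2$, $V = \delta^2 - b(b^m - 1)^2$ and $W = \delta^2 - b(b^m+1)^2$. Put
$$E : y^2 = x(x - V)(x - W), \qquad u = \frac{V}{V - W} = \frac{V}{4b^{m+1}}.$$
\item If $p = 2$, let $\mu = b/\delta$ and $\nu = b^r/\delta$. Put
$$E : y^2 + xy = x^3 + (\mu + \nu)x^2 + \mu\nu, \qquad u = \frac{1}{\mu\nu} = \frac{\delta^2}{b^{r+1}}.$$
\end{enumerate}
\end{definition}

We will see in a moment that $u$ is non-constant, so that $E$ is a non-isotrivial elliptic curve. If $p = 2$, then $u = j(E)$. If $p$ is odd, then $m$ is even, and the substitution $x \mapsto V - (V-W)x$ shows that $E$ is the quadratic twist by $-b$ of the Legendre curve $y^2 = x(x-1)(x-u)$. In both cases $\F_q(u)$ is a finite Galois extension of $\F_p(j(E))$.

\subsection{Poles and reduction}

\begin{proposition}\label{prop:poles}
Let $(r,a)$ be admissible. The polar divisor of $u$ is $n_P P + n_Q Q$, where $n_P, n_Q > 1$ and $\gcd(n_P, \kappa n_Q) = 1$. The integer $n_P$ is odd. If $p$ is odd, then $n_Q$ is even and $Q$ is the only place at which $E$ has additive reduction.
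\end{proposition}

\begin{proof}
The functions $\delta$, $b$ and $b^{-1}$ are regular away from $P$ and $Q$, and hence so is $u$.

Let $p$ be odd. From $V = \delta^2 - b^r + 2b^{m+1} - b$ we find
$$n_P = 2ri + \kappa(m+1), \qquad n_Q = \pi m.$$
Recall that $2i + \kappa$ is a power of $p$. We have $n_P \equiv 2i + \kappa \pmod m$ and $n_P \equiv r(2i+\kappa) \pmod \kappa$, so $n_P$ is prime to $m$ and to $\kappa$. Since $2\pi \mid m$, the assertions about $n_P$ and $n_Q$ follow.

Away from $P$ and $Q$, the functions $V$ and $W$ are regular and $V - W$ is a unit. The cubic then has no triple root in the residue field, so $E$ is semistable. At $P$, both $V/\delta^2$ and $W/\delta^2$ are congruent to $1$, so $E$ has multiplicative reduction. At $Q$, both $-V/b^r$ and $-W/b^r$ are congruent to $1$, so the twist of $E$ by $-b^r$ has multiplicative reduction. Since $v_Q(b^r)$ is odd, $E$ has additive reduction at $Q$.

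Let $p = 2$, and let $e$ be the exponent that corresponds to $i$. Now
$$n_P = 2ri + \kappa(r+1), \qquad n_Q = (\pi - 2)r - \pi.$$
Both numbers are odd, and both exceed $1$ because $r > M$. Also $\kappa \nmid n_P$, because $\kappa \nmid 2ri$. We have $\pi n_P + \kappa n_Q = 2rM_e$. Thus a common prime factor of $n_P$ and $n_Q$ divides $M_e$, hence $M$, hence $r - 1$. But $n_Q \equiv -2 \pmod{r-1}$, so there is no such prime.
\end{proof}

\begin{proposition}\label{prop:height}
If $(r,a)$ is admissible, then $h(E_{r,a}) \le 12\pi r(i + \kappa)$.
\end{proposition}

\begin{proof}
Let $D = r(iP + \pi Q)$. It suffices to find a Weierstrass equation whose coefficients $a_n$ lie in the Riemann-Roch spaces $L(nD)$. Indeed, rescaling such an equation at each place gives integral models whose discriminants have total degree $12 \deg D$. For odd $p$ the given equation works, since $V, W \in L(2D)$. For $p = 2$ we use the rescaled equation $y^2 + \delta xy = x^3 + \delta(b + b^r)x^2 + \delta^4 b^{r+1}$.
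\end{proof}

\subsection{Rational points}

\begin{theorem}\label{thm:rank}
There is a constant $C_1$, depending only on $K$, such that for every admissible pair $(r,a)$ with $r = q^k$,
$$\rk E_{r,a}(K) \ge \frac{r}{2k} - C_1.$$
\end{theorem}

\begin{proof}
For $c \in \F_r$ let $a_c = a - c$. Note that $\delta = a_c^r - a_c$.

Suppose first that $p$ is odd. Let $G_c = a_c^2 - b$. We claim that
\begin{equation}\label{eqn:points}
R_c = \left( G_c(1 + G_c^m)^2,\; 2G_c(1 + G_c^m)(a_c G_c^m + a_c^r) \right)
\end{equation}
lies on $E$. Write $G = G_c$, so that $b = a_c^2 - G$ and $b^r = a_c^{2r} - G^r$. The first coordinate of $R_c$ is $x = G + 2G^{m+1} + G^r$. Since $\frac{1}{2}(V+W) = \delta^2 - b - b^r$, we have
$$x - \tfrac{1}{2}(V + W) = a_c^2 + a_c^{2r} - \delta^2 + 2G^{m+1} = 2\left(a_c^{r+1} + G^{m+1}\right).$$
Since $\frac{1}{2}(V - W) = 2b^{m+1}$, it follows that
\begin{equation*}
\begin{split}
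\tfrac{1}{4}(x - V)(x - W)
&= \left(a_c^{r+1} + G^{m+1}\right)^2 - (a_c^2 - G)(a_c^{2r} - G^r) \\
&= 2a_c^{r+1}G^{m+1} + a_c^2 G^r + a_c^{2r} G = G\left(a_c G^m + a_c^r\right)^2.
\end{split}
\end{equation*}
Multiplying by $4x$ proves the claim. As $G_c$ has a pole at $P$, the coordinate $x(R_c)$ is non-zero, and it equals $G_c$ modulo squares.

We now show that about half of the $G_c$ are independent. Let $\beta = \sqrt{b}$, and let $Y$ be the smooth projective curve over $\overline{\F}_q$ with function field $K\overline{\F}_q(\beta)$. Its genus $g_Y$ does not depend on $(r,a)$. Put $s = a + \beta$ and $t = a - \beta$, so that $G_c = (s - c)(t - c)$. The double cover defined by $\beta$ is ramified above $P$ and $Q$. Thus $\beta$ has degree $\pi\kappa$ on $Y$. The function $s$ has $\pi$ poles of order $2i$ and $\kappa$ poles of order $\pi$. So $s$ is separable, and its degree is $d = \pi(2i + \kappa) \ge 2\pi\kappa$.

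Let $S$ be the set of those $c \in \F_r$ for which $s - c$ has a simple zero $\xi \in Y$ with $\beta(\xi) \notin \F_r$. This set is Galois stable. At such a point, $t(\xi) = c - 2\beta(\xi)$ is not in $\F_r$. Hence $G_c$ has a simple zero at $\xi$, while $G_{c'}$ is a unit there for every other $c' \in \F_r$. It follows that the $G_c$ with $c \in S$ are linearly independent modulo squares.

Let $e_\xi$ be the ramification index of $s$ at $\xi$. If $c \in \F_r \setminus S$, then every point of the fiber $s^{-1}(c)$ has $e_\xi \ge 2$ or $\beta(\xi) \in \F_r$, so
$$d = \sum_{s(\xi) = c} e_\xi \le 2\sum_{s(\xi) = c} (e_\xi - 1) + \#\{\xi : s(\xi) = c,\ \beta(\xi) \in \F_r\}.$$
We sum over these $c$ and apply the Riemann-Hurwitz formula to get
$$(r - |S|)\,d \le 2(2g_Y - 2 + 2d) + r\pi\kappa.$$
Therefore $|S| \ge r/2 - 4g_Y - 4$, and Lemma \ref{lem:descent} with $T = (0,0)$ gives the result.

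Suppose now that $p = 2$. The substitution $y \mapsto y + (\mu+\nu)x$ identifies the Frobenius twist of $E$ with
$$E^* : y^2 + xy = x^3 + (\mu + \nu)x^2 + (\mu\nu)^2.$$
So $E$ and $E^*$ have the same rank. The point $T = (0, \mu\nu)$ of $E^*$ has order two. For $x \ne 0$ and $y = xZ + \mu\nu$, the equation of $E^*$ becomes
$$Z^2 + Z = (x + \mu) + \nu\left(1 + \frac{\mu}{x}\right).$$
Take $x = \mu a_c^{r-1}$ and let $\rho_c = b/a_c$. The right hand side is then
$$\frac{\mu\delta}{a_c} + \frac{\nu\delta}{a_c^r} = \rho_c + \rho_c^r,$$
so $Z = \rho_c + \rho_c^2 + \rho_c^4 + \cdots + \rho_c^{r/2}$ is a solution. This defines points $R_c \in E^*(K_r)$, compatibly with the Galois action, and $x(R_c)$ equals $\mu a_c$ modulo squares.

If a non-empty product $\prod_{c \in J} a_c$ were a square, its logarithmic differential $\sum_{c \in J} da/(a - c)$ would vanish. This is impossible, since $a$ is transcendental over $\F_r$ and has a pole of odd order $i$, so that $da \ne 0$. Lemma \ref{lem:descent} with $S = \F_r$ gives $\rk E(K) \ge r/k - 3$.
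\end{proof}

\section{Primitive curves over function fields}\label{sec:function_fields}

In the first two subsections we fix an admissible pair $(r,a)$ and prove that $E = E_{r,a}$ is strongly primitive. In the third we count the curves.

\subsection{Subfields}

\begin{lemma}\label{lem:not_from_u}
The curve $E$ is not a base change from $\F_q(u)$.
\end{lemma}

\begin{proof}
Suppose that it is. Let $p$ be odd. A model of $E$ over $\F_q(u)$ is a twist of the Legendre curve by some $f \in \F_q(u)^\times$, so $-b \in fK^{\times 2}$. But $v_Q(f)$ is a multiple of the even number $n_Q$, whereas $v_Q(b) = -\pi$ is odd.

Let $p = 2$. A model of $E$ over $\F_q(u)$ can be written as $y^2 + xy = x^3 + fx^2 + u^{-1}$. Then $f$ and $\mu + \nu$ define the same Artin-Schreier character of $K$. This character is unramified at $P$, where $\mu$ and $\nu$ vanish. The ramification index $n_P$ of $P$ over $\F_q(u)$ is odd, so the character of $\F_q(u)$ defined by $f$ is unramified at $u = \infty$. Hence the character defined by $\mu + \nu$ is unramified at $Q$.

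On the other hand, $v_Q(\mu) = r(\pi - 1) - \pi > 0$ and $v_Q(\nu) = -r$. Moreover $\nu - (b/a)^r = \nu a^{1-r}$ has valuation $-r + (r-1)(\pi-1) \ge 0$ at $Q$. So, up to an element that is regular at $Q$, the function $\mu + \nu$ is Artin-Schreier equivalent to $b/a$. As $b/a$ has a simple pole at $Q$, the character is ramified at $Q$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:primitive}
The curve $E$ is primitive.
\end{theorem}

\begin{proof}
Suppose that $E$ is a base change from $K_0 \subset K$. Then $j(E) \in K_0$, so the compositum $K_1$ of $K_0$ and $\F_q(u)$ is a finite Galois extension of $K_0$. By Proposition \ref{prop:poles} and Lemma \ref{lem:maximal}, $K_1$ is either $\F_q(u)$ or $K$. The first case is excluded by Lemma \ref{lem:not_from_u}. So $K/K_0$ is Galois.

Every $\sigma \in \Gal(K/K_0)$ preserves the isomorphism class of $E$. If $p$ is odd, then $\sigma$ fixes $Q$, the only place of additive reduction. If $p = 2$, then $\sigma$ permutes the poles $P$ and $Q$ of $j(E)$, and it fixes $Q$ because their degrees differ. By the choice of $Q$ in Lemma \ref{lem:places}, $\sigma = 1$. Hence $K_0 = K$.
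\end{proof}

\subsection{Isogenies}

\begin{lemma}\label{lem:cyclic}
If $E$ has a Galois stable cyclic subgroup of order $N$ prime to $p$, then $N \le 2$.
\end{lemma}

\begin{proof}
We must rule out the cases where $N$ is $4$ or an odd prime. Let $\mathcal{E}$ be a curve over $\F_q(u)$ with invariant $j(E)$. Over $K$ it is a quadratic twist of $E$, so it has a Galois stable cyclic subgroup of order $N$. The field of definition $F$ of this subgroup over $\F_q(u)$ is contained in $K$, so it is $\F_q(u)$ or $K$ by Lemma \ref{lem:maximal}.

At $u = \infty$ the curve $\mathcal{E}$ is a quadratic twist of a Tate curve. The inertia group there acts on $\mathcal{E}[N]$, up to sign, through powers of a single matrix $\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$. So the ramification indices of $F/\F_q(u)$ above $\infty$ divide $N$. The coprime integers $n_P, n_Q > 1$ cannot both divide the prime power $N$. Hence $F = \F_q(u)$.

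If $p$ is odd, $\overline{\F}_p(u)$ is the $2$-division field over $\overline{\F}_p(j(E))$. If $p = 2$, it is $\overline{\F}_p(j(E))$ itself. Apply Theorem \ref{thm:igusa} with level $\operatorname{lcm}(2,N)$ in the first case and with level $N$ in the second. Up to sign, the Galois group of $\overline{\F}_p(u)$ acts on $\mathcal{E}[N]$ through all of $\SL_2(\F_N)$ if $N$ is an odd prime, and through the kernel of $\SL_2(\Z/4\Z) \to \SL_2(\Z/2\Z)$ if $N = 4$. Neither group preserves a cyclic subgroup of order $N$.
\end{proof}

\begin{lemma}\label{lem:two_isogeny}
Let $p$ be odd and let $T \in E(K)$ have order two. Then $E_1 = E/\langle T \rangle$ is primitive.
\end{lemma}

\begin{proof}
Suppose that $E_1$ is the base change of a curve $E_0$ over $K_0 \subset K$. Let $T' \in E_1(K)$ generate the kernel of the dual isogeny. Then $E \cong E_1/\langle T' \rangle$ is a base change from $K_0(T')$. By Theorem \ref{thm:primitive},
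$$K = K_0(T') \subset K_0(E_0[2]).$$

Like $E$, the curve $E_1$ has additive reduction at $Q$ and nowhere else. We have $-v_Q(j(E)) = 2n_Q$, and a $2$-isogeny of Tate curves doubles or halves the order of the pole of $j$. So $-v_Q(j(E_1))$ is $n_Q$ or $4n_Q$, and in particular it is even.

Let $w$ be the place of $K_0$ below $Q$. Over the completion $K_{0,w}$, the curve $E_0$ is the twist of a Tate curve, with parameter $\theta$ say, by a ramified quadratic character. Its $2$-division field is $K_{0,w}(\sqrt{\theta})$, so $[K_Q : K_{0,w}] \le 2$. The extension $K_Q/K_{0,w}$ is unramified, for otherwise the twisting character would become unramified at $Q$. Thus $\theta$ has the even valuation $-v_Q(j(E_1))$, and $w$ is unramified in $K_0(E_0[2])$.

It follows that $E_1$ has additive reduction at every place of $K$ above $w$. So $Q$ is the only such place, and $[K : K_0] = [K_Q : K_{0,w}] \le 2$. Then $K/K_0$ is Galois and its Galois group fixes $Q$. By Lemma \ref{lem:places}, $K_0 = K$.
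\end{proof}

\begin{theorem}\label{thm:strongly_primitive}
The curve $E$ is strongly primitive.
\end{theorem}

\begin{proof}
Let $E \to E'$ be an isogeny over $K$, where $E'$ is a base change from $K_0$. Let $E_1$ be the quotient of $E$ by the prime-to-$p$ part of the kernel. After factoring out a multiplication map, $E_1$ is the quotient of $E$ by a Galois stable cyclic subgroup of order prime to $p$. By Theorem \ref{thm:primitive} and Lemmas \ref{lem:cyclic} and \ref{lem:two_isogeny}, $E_1$ is primitive.

The induced isogeny $E_1 \to E'$ has $p$-power degree. It is a power of Frobenius $E_1 \to E_1^{(p^n)}$ followed by a separable isogeny of $p$-power degree, and the dual of the latter is purely inseparable. Hence $E_1^{(p^n)}$ is isomorphic to an iterated Frobenius twist of $E'$. In particular $E_1^{(p^n)}$ is a base change from $K_0$.

Let $K_0'$ be the field of elements of $K$ that are purely inseparable over $K_0$. It contains $j(E_1)$. Choose a curve $E_2$ over $K_0'$ with this invariant. Over $K$, the curve $E_1$ is the twist of $E_2$ by a character $\chi$ of order at most two, and $E_1^{(p^n)}$ is the twist of $E_2^{(p^n)}$ by the same character. Both of the last two curves are base changes from $K_0'$, so $\chi$ is the restriction of a character of order at most two over $K_0'$. Thus $E_1$ is a base change from $K_0'$, and $K_0' = K$.
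\end{proof}

\subsection{The number of curves}

\begin{theorem}\label{thm:main}
Let $K$ be a global function field. There are constants $c, C > 0$ with the following property. For every integer $n \ge 2$ and every $H \ge Cn\log n$, there are at least
$$\exp\left(\frac{cH}{n \log n}\right)$$
strongly primitive elliptic curves $E$ over $K$, with pairwise distinct non-constant $j$-invariants, such that $h(E) \le H$ and $\rk E(K) \ge n$. In particular, $B_K^\circ = \infty$.
\end{theorem}

\begin{proof}
Let $k$ be the least positive multiple of the order of $q$ modulo $M$ such that $q^k/(2k) - C_1 \ge n$, and put $r = q^k$. By minimality, $r \ll n \log n$. Let $i$ be the largest element of $\mathcal{I}$ with $12\pi r(i + \kappa) \le H$. If $C$ is large, then $i$ exists and exceeds any prescribed constant. Since consecutive elements of $\mathcal{I}$ have bounded ratio,
$$i \gg H/r \gg H/(n \log n).$$

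By the Riemann-Roch theorem, the number of $a \in K$ with polar divisor exactly $D_i$ is $\gg q^{\pi i} \ge 8^i$. For each of them the pair $(r,a)$ is admissible. By Proposition \ref{prop:height} and Theorems \ref{thm:rank} and \ref{thm:strongly_primitive}, the curve $E_{r,a}$ has all the required properties.

The invariant $j(E_{r,a})$ determines $u$ up to at most six choices, and $u$ determines $\delta$ up to sign. In turn $\delta$ determines $a$ up to the addition of an element of $K \cap \F_r = \F_q$. So the number of distinct $j$-invariants is $\gg 8^i$, which is at least $\exp(i)$ when $C$ is large.
\end{proof}

For a given size of the discriminant, these ranks have the largest possible order of magnitude.

\begin{corollary}\label{cor:order}
As $H \to \infty$,
$$\max\left\{ \rk E(K) : E \text{ primitive},\ h(E) \le H \right\} \asymp \frac{H}{\log H}.$$
The same holds for the maximum over strongly primitive curves, and for the maximum over all non-constant curves.
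\end{corollary}

\begin{proof}
The lower bound follows from Theorem \ref{thm:main}, with $n$ a small multiple of $H/\log H$. The upper bound is due to Brumer \cite[Proposition 6.9]{Brumer92}. We recall the argument, which works in every characteristic, and refer to \cite{Ulmer11} for the facts about $L$-functions.

Let $E$ be non-constant with $h(E) \le H$. Its $L$-function is a polynomial in $q^{-s}$ of degree $\deg \mathfrak{n} + 4g - 4$, where $\mathfrak{n}$ is the conductor, and $\deg \mathfrak{n} \le H$ by Ogg's formula. Its inverse roots have the form $q\omega$ with $|\omega| = 1$, and by Tate's inequality at least $\rk E(K)$ of the $\omega$ equal $1$. The Euler product and the Hasse bound give $\sum_\omega \omega^l \ll q^{l/2}$ for $l \ge 1$. By positivity of the Fej\'er kernel, for every positive integer $X$,
$$X \cdot \rk E(K) \le \sum_\omega \sum_{|l| < X} \left(1 - \frac{|l|}{X}\right)\omega^l \le H + O(q^{X/2}).$$
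Take $X = \lceil \log_q H \rceil$.
\end{proof}

\section{Primitive curves over number fields}\label{sec:number_fields}

In this section we show that $B_K^\circ$ is not bounded as $K$ varies over number fields. As in \cite[Section 12.4]{PPVW19}, the rank comes from Heegner points in a dihedral extension. To obtain primitive curves, we twist by the top quadratic layer of a field whose subfields form a chain. The points are shown to be independent by an argument modulo $2$ that goes back to Birch \cite{Birch70}, see also Kriz and Li \cite{KL19}. Unlike the curves of Section \ref{sec:function_fields}, the resulting curves all have the same $j$-invariant, which is rational.

Let $A$ be the curve $y^2 + y = x^3 - x$ of conductor $37$, and let $a_\ell$ denote its traces of Frobenius. The group $A(\Q)$ is infinite cyclic, generated by $(0,0)$. For every prime $l$, the Galois image on $A[l]$ is $\GL_2(\F_l)$ \cite[Section 5.5]{Serre72}. The quadratic subfield of $\Q(A[2])$ is $\Q(\sqrt{37})$. Let $F = \Q(\sqrt{-7})$, which has class number one and in which $37$ splits. We need the following facts from the theory of Heegner points \cite[Chapter 3]{Darmon04}.

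\begin{enumerate}[(1)]
\item Let $N$ be a product of distinct primes that are inert in $F$, and let $F_N$ be the ring class field of conductor $N$. Then $\Gal(F_N/F)$ is the product of cyclic groups of order $\ell + 1$ for $\ell \mid N$. The field $F_N$ is Galois over $\Q$, and complex conjugation acts on $\Gal(F_N/F)$ by inversion. If $\ell \equiv 3 \pmod 4$ divides $N$, then $\sqrt{-\ell} \in F_N$.
\item There are Heegner points $y_N \in A(F_N)$ such that the trace of $y_N$ from $F_N$ to $F$ is $\left(\prod_{\ell \mid N} a_\ell\right) y_1$.
\item We have $y_1 = \pm(0,0)$, see the computations for this curve in \cite{Zagier85} and \cite{KL19}.
\end{enumerate}

\begin{theorem}\label{thm:number_fields}
For every $n \ge 1$ there is a number field $K$ of degree $2^n$ with infinitely many pairwise non-isomorphic elliptic curves $E$ such that $\rk E(K) \ge 2^{n-1}$ and every curve $K$-isogenous to $E$ is primitive. In particular, $B_K^\circ \ge [K:\Q]/2$.
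\end{theorem}

\begin{proof}
Let $\mathcal{L}$ be the set of primes $\ell \equiv -1 \pmod{2^{n+1}}$ that are inert in $F$ and have $a_\ell$ odd. The last condition says that the Frobenius at $\ell$ has order $3$ in $\Gal(\Q(A[2])/\Q)$. The field $\Q(A[2])$ is linearly disjoint from $F(\zeta_{2^{n+1}})$, which is abelian and unramified at $37$. So $\mathcal{L}$ is infinite by Chebotarev's theorem.

Fix $\ell \in \mathcal{L}$, and let $L \subset F_\ell$ be the cyclic extension of $F$ of degree $2^{n+1}$. Then $\Gal(L/\Q) = \langle \rho, \tau \rangle$ is dihedral, where $\rho$ generates $\Gal(L/F)$ and $\tau$ is complex conjugation. Let $K'$ be the fixed field of $\tau$, and let $K$ be the fixed field of $\langle \tau, \rho^{2^n} \rangle$. Thus $[K:\Q] = 2^n$ and $[K':K] = 2$. The subgroups containing $\tau$ are the groups $\langle \tau, \rho^{2^e} \rangle$, so every proper subfield of $K'$ is contained in $K$. Let $\eta$ be the quadratic character of $K'/K$.

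For $\ell' \in \mathcal{L} \setminus \{\ell\}$, let $A'$ be the twist of $A$ by $-\ell'$, and let $E$ be the twist of $A'_K$ by $\eta$. Different primes $\ell'$ give non-isomorphic curves, because they are unramified in $K$.

We first bound the rank. Let $L' = L(\sqrt{-\ell'}) \subset F_{\ell\ell'}$ and $G = \Gal(L'/F)$, and let $z \in A(L')$ be the trace of $y_{\ell\ell'}$. Since $[L':\Q]$ is a power of two and the $2$-division cubic of $A$ is irreducible, $A(L')$ has no $2$-torsion. It follows that $A(\Q) \cap 2A(L') = 2A(\Q)$. Therefore
$$\sum_{\sigma \in G} \sigma z = a_\ell a_{\ell'} y_1 \notin 2A(L').$$
As $G$ is a $2$-group, every non-zero ideal of $\F_2[G]$ contains $\sum_{\sigma \in G} \sigma$. So the map $\F_2[G] \to A(L')/2A(L')$ that sends $1$ to $z$ is injective. Since $A(L')$ has no $2$-torsion, the map $\Z[G] \to A(L')$ that sends $1$ to $z$ is injective too.

Thus every character of $G$ occurs in $A(L') \otimes \C$, and so every character of $\langle \rho \rangle$ occurs in $A'(L) \otimes \C$. The $2^n$ faithful characters of $\langle \rho \rangle$ induce $2^{n-1}$ distinct irreducible two-dimensional representations of $\Gal(L/\Q)$, and all of these occur in $A'(L) \otimes \C$. Each of them contains a line fixed by $\tau$, on which $\rho^{2^n}$ acts by $-1$. Now $E(K) \otimes \C$ is the subspace of $A'(L) \otimes \C$ on which $\tau = 1$ and $\rho^{2^n} = -1$. Hence $\rk E(K) \ge 2^{n-1}$.

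Next suppose that $E$ is a base change from a proper subfield $K_0$ of $K$. As $j(A) \ne 0, 1728$, the character $\eta$ is then the restriction of a quadratic character over $K_0$. This character cuts out a quadratic extension of $K_0$ that is contained in $K'$ but not in $K$. That extension must be $K'$ itself, which contradicts $[K':K_0] > 2$. So $E$ is primitive.

Finally, $L/\Q$ is a Galois extension of $2$-power degree. For each prime $l$, the Galois image on $A[l]$ over $L$ therefore contains all elements of odd order of $\GL_2(\F_l)$, and these preserve no line. So $E$ has no $K$-isogeny of prime degree, and every curve that is $K$-isogenous to $E$ is isomorphic to $E$.
\end{proof}

\end{document}
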